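\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{quest}[equation]{Question}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\unr}{{\rm unr}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\bal}{{\rm bal}}

\begin{document}

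\begin{abstract}
Let $N$ be $5$, $7$, $8$ or $9$, and let $g_N$ be the normalized cusp form of
weight four for $\Gamma_0(N)$. We prove that $L(s,\Sym^2E\times g_N)$ vanishes at
its centre for all but finitely many elliptic curves $E/\Q$ with a rational point
of order $N$. For $N=7$ the root number is always $+1$. This gives a non-isotrivial
family of $L$-functions over $\Q$ which has generic rank one, and whose members
have analytic rank at least two, with finitely many exceptions. These results are
deduced from a vanishing theorem for the triple product $L$-functions attached to
a threefold fibred in products of elliptic curves. They imply quadratic relations
among the Fourier coefficients of $E$. We close with a discussion of higher
symmetric powers.
\end{abstract}

\title[\bf Torsion points and central values]
{\bf On certain central zeros of twisted symmetric square $L$-functions}
\author{Claude}
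\date{Autonomous unpublished manuscript}

\subjclass{(Primary)11F67. (Secondary)11G40, 11F80, 11G05}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the vanishing of certain critical values of symmetric power
$L$-functions. Deligne's conjecture \cite{deligne} describes a critical value as
an algebraic multiple of a period. Raghuram and Shahidi \cite{raghuram-shahidi}
proposed to approach it, for symmetric powers, through functoriality and period
relations. The functoriality is now a theorem of Newton and Thorne
\cite{newton-thorne}, and Chen \cite{chen} has proved the conjecture for modular
forms of weight at least five. At the centre of the functional equation there is
the further question of whether the algebraic factor is zero. Arguments by period
relations meet this question whenever they divide by a central value; in
\cite{raghuram-shahidi} it is dealt with by choosing a suitable twist. We will
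show that a central zero of a twisted symmetric square $L$-function can be forced
by a rational torsion point, even when the root number is $+1$.

For $N\in\{5,7,8,9\}$ the space $S_4(\Gamma_0(N))$ is a line, spanned by a
primitive form $g_N$. If $E$ is an elliptic curve over $\Q$, then
$L(s,\Sym^2E\times g_N)$ is an Euler product of degree six, with a functional
equation relating $s$ and $6-s$. In \S\ref{sec:sym2} we establish the following
two results.

\smallskip
\noindent{\bf Theorem~\ref{thm:torsion}.}
{\it Let $N\in\{5,7,8,9\}$. For all but finitely many elliptic curves $E/\Q$ with
a rational point of order $N$, we have
$$
L(3,\Sym^2E\times g_N)=0.
$$}

\noindent{\bf Theorem~\ref{thm:seven}.}
{\it For every elliptic curve $E/\Q$ with a rational point of order $7$, the root
number of $L(s,\Sym^2E\times g_7)$ is $+1$. For all but finitely many such curves,
$$
{\rm ord}_{s=3}\,L(s,\Sym^2E\times g_7)\geq 2.
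$$}

The curves in question are parametrized by a rational curve, so there are
infinitely many for each $N$. The family in Theorem~\ref{thm:seven} has generic
rank one, in the sense of Remark~\ref{rem:generic}, and it therefore has {\it
elevated analytic rank}. For elliptic curves, an isotrivial family in which the
root number forces such an excess was found by Cassels and Schinzel
\cite{cassels-schinzel}. Conrad, Conrad and Helfgott \cite{cch} showed that
standard conjectures exclude elevated rank for non-isotrivial elliptic curves over
$\Q(T)$. Theorem~\ref{thm:seven} shows unconditionally that it does occur for
$L$-functions of degree six.

The vanishing can be seen on Fourier coefficients. Suppose that $E$ has a point of
order $N$ and conductor $M$ prime to $N$, and write $L(s,E)=\sum a_nn^{-s}$. Then,
with finitely many exceptions,
$$
\sum_{d\mid M}\frac1d\sum_{0<m<d/N}a_m\,a_{d-Nm}=0.
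$$
See Corollary~\ref{cor:fourier} and the examples after it.

\smallskip

Behind these statements is a theorem which does not involve modular curves. Let
$U$ be a curve over $\Q$, let $\cE_1$ and $\cE_2$ be non-isotrivial elliptic curves
over $U$, and let $W$ be a smooth compactification of $\cE_1\times_U\cE_2$. The
following is proved in \S\ref{sec:families}.

\smallskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\it Let $g$ be a primitive form of weight four and trivial character, ordinary at
a prime $p\geq5$ not dividing its level, whose $p$-adic representation embeds in
$H^3(W_{\Qb})$. Consider the points $x\in U(\Q)$ for which $\cE_{1,x}$ and
$\cE_{2,x}$ have good ordinary or multiplicative reduction at $p$, and for which
at most one local root number of $\cE_{1,x}\times\cE_{2,x}\times g$ is $-1$. For
all but finitely many of them,
$$
L(3,\cE_{1,x}\times\cE_{2,x}\times g)=0.
$$}

The proof compares two Galois cohomology classes. The first, $c_x$, comes from the
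cohomology of $W$ relative to the fibre over $x$. The second exists because the
two elliptic curves are modular: it is the $p$-adic deformation of diagonal cycles
constructed by Darmon--Rotger \cite{dr2} and Bertolini--Seveso--Venerucci
\cite{bsv}. If the central value is nonzero, then their reciprocity law and global
duality force one particular component of $c_x$ at $p$ to vanish. We show that this
component vanishes for only finitely many $x$. On a small punctured disc it is
governed by Kummer theory, so its zeros cannot accumulate unless it is trivial
there. It is not trivial, because its Kodaira--Spencer map is given by a nonzero
holomorphic three-form on $W$. The use of punctured discs lets us treat points
which approach a singular fibre, and this is why the exceptional set in
Theorem~\ref{thm:torsion} is finite.

Several ideas are borrowed. The classes $c_x$ are analogues, at an arbitrary point,
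of the generalized Heegner classes of Bertolini, Darmon and Prasanna \cite{bdp};
the associated normal functions on modular curves are studied by Hain \cite{hain}.
That a nontrivial class of this kind should produce a central zero is predicted by
the conjectures of Beilinson, Bloch and Kato \cite{bloch-kato}. Buhler, Schoen and
Top \cite{bst} tested such predictions numerically for symmetric cubes. The duality
argument of \S\ref{sec:duality} follows the pattern of Darmon and Rotger
\cite{dr1}, who treat weights $(2,1,1)$. Obtaining finiteness from the variation of
a $p$-adic invariant goes back to Chabauty; see Coleman \cite{coleman} and
Lawrence--Venkatesh \cite{lv}.

We prove nothing about the open cases of Deligne's conjecture, and our vanishing
theorem does not reach the higher symmetric powers, where the same phenomenon is to
be expected. What is missing is explained in \S\ref{sec:higher}. A reader willing
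to grant Theorem~\ref{thm:main} can go from \S\ref{sec:known} directly to
\S\ref{sec:sym2}.

\section{Triple product $L$-functions}
\label{sec:triple}

\subsection{Notation and some preliminaries}
\label{sec:prelims}

We fix a prime $p\geq5$, an embedding $\Qb\hookrightarrow\Qb_p$, and a finite
extension $F$ of $\Q_p$ containing the Fourier coefficients of the forms under
consideration. The absolute Galois group of a field $K$ is denoted $G_K$. Frobenius
elements are geometric. For a unit $\alpha$ of $F$, we write $\unr(\alpha)$ for the
unramified character of $G_{\Q_p}$ taking Frobenius to $\alpha$. The subspaces
$H^1_f\subset H^1_g\subset H^1(\Q_p,\,\cdot\,)$ are those of Bloch and Kato
\cite{bloch-kato}.

Throughout, $g$ is a primitive form of weight four and trivial character, and $V_g$
is its two dimensional representation over $F$, normalized so that
$\det V_g=F(-3)$. We assume that $p$ does not divide the level of $g$ and that $g$
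is {\it ordinary} at $p$, which means that $a_p(g)$ is a unit. We call an elliptic
curve over $\Q$ {\it ordinary at $p$} if its reduction at $p$ is good ordinary or
multiplicative.

Let $E_1$ and $E_2$ be two such curves. Put
$$
V_0=V_g^{\vee},\qquad V_i=H^1(E_{i,\Qb},F)\quad(i=1,2),\qquad
V=V_0\otimes V_1\otimes V_2.
$$
The three determinant pairings give a perfect pairing $V\times V\to F(1)$. Each
$V_i$ contains a $G_{\Q_p}$-stable line $V_i^+$ with quotient $V_i^-$, where
\begin{equation}
\label{eqn:lines}
\begin{array}{ll}
V_0^+=\unr(\alpha_0)(3), & V_0^-=\unr(\alpha_0^{-1}),\\[3pt]
V_i^+=\unr(\alpha_i), & V_i^-=\unr(\alpha_i^{-1})(-1)\quad(i=1,2).
\end{array}
\end{equation}
(For $g$ see \cite{wiles}.) The $\alpha_i$ are algebraic numbers, whose complex
absolute values satisfy $|\alpha_0|=p^{3/2}$ and
$|\alpha_1|,|\alpha_2|\in\{1,p^{1/2}\}$.

We need two Lagrangian subspaces of $V$, both stable under $G_{\Q_p}$:
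\begin{eqnarray*}
V^+ &=& V_0^+\otimes V_1\otimes V_2,\\
V^{\bal} &=& V_0^+\otimes V_1^+\otimes V_2\ +\ V_0^+\otimes V_1\otimes V_2^+
\ +\ V_0\otimes V_1^+\otimes V_2^+.
\end{eqnarray*}
Their intersection $V'$ has dimension three. If
$T=\unr(\alpha_1\alpha_2/\alpha_0)$, then
\begin{equation}
\label{eqn:quotients}
\begin{array}{lll}
V^{\bal}/V' &=& V_0^-\otimes V_1^+\otimes V_2^+\ =\ T,\\[3pt]
V^+/V' &=& V_0^+\otimes V_1^-\otimes V_2^-\ =\ T^{\vee}(1).
\end{array}
\end{equation}
The pairing $V^{\bal}\times V^+\to F(1)$ factors through a perfect pairing of these
two lines. Comparing absolute values, we see that $T$ is nontrivial.

\subsection{Some known results on central values}
\label{sec:known}

By the modularity theorem \cite{bcdt}, $E_i$ corresponds to a primitive form $f_i$
of weight two. Let $L(s,E_1\times E_2\times g)$ be the finite part of the triple
product $L$-function of $f_1$, $f_2$ and $g$. It continues meromorphically to $\C$
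and is holomorphic at $s=3$. It has a functional equation relating $s$ and $6-s$,
whose sign is the product of the local root numbers $\varepsilon_v\in\{\pm1\}$. (See
\cite{harris-kudla} and \cite{ramakrishnan}.) We will use three results about it.

\begin{thm}[Local root numbers; Prasad \cite{prasad1}, \cite{prasad2}]
\label{thm:prasad}
For a prime $\ell$, one has $\varepsilon_\ell=-1$ if and only if the three local
components at $\ell$ are square integrable and the tensor product of their
Jacquet--Langlands transfers has a nonzero invariant linear form. For the weights
$(2,2,4)$ one has $\varepsilon_\infty=+1$.
\end{thm}

In particular $\varepsilon_\ell=+1$ whenever $\ell$ does not divide the level of
$g$.

\begin{thm}[Periods; Harris--Kudla \cite{harris-kudla}]
\label{thm:hk}
If $L(3,E_1\times E_2\times g)=0$, then for all positive integers $a$ and $b$ the
form $f_1(az)f_2(bz)$ is orthogonal to $g$ for the Petersson inner product.
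\end{thm}

\begin{thm}[Reciprocity law; Bertolini--Seveso--Venerucci \cite{bsv}]
\label{thm:bsv}
Let $g$, $E_1$ and $E_2$ be as in \S\ref{sec:prelims}. Suppose that
$\varepsilon_\ell=+1$ for every prime $\ell$, and that
$L(3,E_1\times E_2\times g)\neq0$. Then there is a class $\kappa\in H^1(\Q,V)$,
unramified almost everywhere, whose restriction to $G_{\Q_p}$ lies in the image of
$H^1(\Q_p,V^{\bal})$ and does not lie in $H^1_f(\Q_p,V)$.
\end{thm}

This is Theorem B of \cite{bsv}, together with the fact, proved in \S8 of that
paper, that the diagonal class satisfies the balanced local condition. See also
\cite{dr2}. One takes the diagonal class of the Hida families through $g$, $f_1$ and
$f_2$, specializes it at the unbalanced point $(4,2,2)$, and projects to a suitable
copy of $V$. This point is not exceptional in the sense of \cite{bsv}, because the
form of dominant weight has level prime to $p$.

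\subsection{A consequence of global duality}
\label{sec:duality}

We now extract from Theorem~\ref{thm:bsv} a local constraint on global classes.

\begin{prop}
\label{prop:duality}
Assume the hypotheses of Theorem~\ref{thm:bsv}. Let $c\in H^1(\Q,V)$ be unramified
almost everywhere, with restriction $c_p\in H^1_g(\Q_p,V)$. Then $c_p$ maps to zero
in
$$
H^1(\Q_p,V_0\otimes V_1^-\otimes V_2^-).
$$
\end{prop}

\begin{proof}
We begin with the local cohomology groups.

\begin{lemma}
\label{lem:local}
\begin{enumerate}
\item For $\ell\neq p$ we have $H^1(\Q_\ell,V)=0$.
\item Both $H^1_f(\Q_p,V)$ and $H^1_g(\Q_p,V)$ are equal to the image of
$H^1(\Q_p,V^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Weil--Deligne representation of each $V_i$ at $\ell$ is pure, by Deligne's
bound and local-global compatibility \cite{carayol}. So that of $V$ is pure of
weight $-1$. The eigenvalues of Frobenius on the inertia invariants then have
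weights at most $-1$, and $H^0(\Q_\ell,V)=0$. As $V\simeq V^{\vee}(1)$, local
duality gives $H^2(\Q_\ell,V)=0$. Statement (1) follows from the Euler
characteristic formula.

For a de Rham representation $X$ of $G_{\Q_p}$ we have \cite[\S3.8]{bloch-kato}
\begin{eqnarray*}
\dim H^1_f(\Q_p,X) &=& \dim D_{\dR}(X)/{\rm Fil}^0+\dim H^0(\Q_p,X),\\
\dim H^1_g(\Q_p,X) &=& \dim H^1_f(\Q_p,X)+\dim D_{\rm cris}(X^{\vee}(1))^{\varphi=1}.
\end{eqnarray*}
By (\ref{eqn:lines}), the constituents of $V^+$ are unramified twists of $F(3)$,
$F(2)$, $F(2)$ and $F(1)$. Those of $V/V^+=(V^+)^{\vee}(1)$ are $T$ and unramified
twists of $F(-1)$, $F(-1)$ and $F(-2)$. None of the eight is trivial, so $H^0$ and
$H^2$ vanish for both representations. It follows that $H^1(\Q_p,V^+)$ has
dimension four and equals $H^1_f(\Q_p,V^+)$. The slopes of $\varphi$ on
$D_{\rm cris}(V^+)$ are negative, and ${\rm Fil}^0$ is all of $D_{\dR}(V/V^+)$, so
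$H^1_g(\Q_p,V/V^+)=0$. Hence the image of $H^1(\Q_p,V^+)$ is contained in
$H^1_f(\Q_p,V)$ and contains $H^1_g(\Q_p,V)$. This proves (2).
\end{proof}

Let $\kappa$ be the class given by Theorem~\ref{thm:bsv}. The local Tate pairings
of $\kappa$ with $c$ have sum zero. By Lemma~\ref{lem:local}(1) this says that
$\langle\kappa_p,c_p\rangle=0$.

Lift $\kappa_p$ to $H^1(\Q_p,V^{\bal})$, and let $\bar\kappa$ be the image of the
lift in $H^1(\Q_p,T)$. By Lemma~\ref{lem:local}(2) we may lift $c_p$ to
$H^1(\Q_p,V^+)$; let $\bar c$ be the image of this lift in
$H^1(\Q_p,T^{\vee}(1))$. From (\ref{eqn:quotients}) we get
$$
\langle\bar\kappa,\bar c\rangle=\langle\kappa_p,c_p\rangle=0.
$$
If $\bar\kappa$ were zero, then $\kappa_p$ would come from $V'\subset V^+$ and would
lie in $H^1_f$. So $\bar\kappa\neq0$. Since $T$ is unramified and nontrivial,
$H^1(\Q_p,T)$ and $H^1(\Q_p,T^{\vee}(1))$ are lines in perfect duality. Therefore
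$\bar c=0$. The image of $c_p$ in $H^1(\Q_p,V_0\otimes V_1^-\otimes V_2^-)$ is the
image of $\bar c$, and so it is zero.
\end{proof}

\section{Families of elliptic curves}
\label{sec:families}

\subsection{Definition of the classes}
\label{sec:classes}

Let $U$ be a smooth geometrically connected curve over $\Q$, and let $\cE_1$ and
$\cE_2$ be elliptic curves over $U$ with nonconstant $j$-invariants. Let
$$
h:W_U=\cE_1\times_U\cE_2\longrightarrow U
$$
be their fibre product, and let $W$ be a smooth projective threefold over $\Q$
containing $W_U$ as a dense open subset. We suppose given a $G_\Q$-equivariant
embedding
\begin{equation}
\label{eqn:embedding}
V_g\hookrightarrow H^3(W_{\Qb},F).
\end{equation}
Representations of $G_\Q$ will be regarded as geometrically constant local systems
on $U$.

The first ingredient is {\it a summand of $R^2h_*F$ without geometric invariants}.
Let $\bV_i$ be the local system with fibres $H^1(\cE_{i,\bar x},F)$. Its geometric
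monodromy is Zariski dense in ${\rm SL}_2$. So the geometric invariants of
$\bV_1\otimes\bV_2$ have rank at most one. If they vanish, we put
$\bL=\bV_1\otimes\bV_2$. Otherwise they form a character $\chi$, and
$\bV_2\simeq\bV_1^{\vee}\otimes\chi$. In that case $\chi^2\simeq F(-2)$, and we
define $\bL$ by
\begin{equation}
\label{eqn:summand}
\bV_1\otimes\bV_2=\chi\oplus\bL,\qquad \bL={\rm End}^0(\bV_1)\otimes\chi.
\end{equation}
In both cases $\bL$ is a direct summand of $R^2h_*F$ with no geometric invariants,
and its complement has only the Hodge--Tate weight of $F(-1)$.

The second ingredient is {\it the cohomology of $W$ relative to a fibre}. Embed
$W_U$ in $W\times U$ as the graph of $h$. This is a pair of smooth proper
$U$-schemes. Its third relative cohomology is a local system $\bE$ on $U$, with
fibres $H^3(W_{\Qb},W_{\bar x};F)$, and there is an exact sequence
$$
H^2(W_{\Qb},F)\to R^2h_*F\to\bE\to H^3(W_{\Qb},F)\to R^3h_*F.
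$$
The first term maps to zero in $\bL$. The last map is zero on $V_g$, because $V_g$
has the Hodge--Tate weights of $F\oplus F(-3)$, whereas the third cohomology of an
abelian surface has only those of $F(-1)$ and $F(-2)$. We may therefore make the
following definition.

\begin{defn}
\label{defn:class}
Let
\begin{equation}
\label{eqn:extension}
0\to\bL\to\bE_g\to V_g\to0
\end{equation}
be the extension obtained from $\bE$ by pulling back along (\ref{eqn:embedding})
and pushing out to $\bL$. For $x\in U(\Q)$, let
$$
c_x\in H^1(\Q,V_g^{\vee}\otimes\bL_x)
$$
be the class of its fibre at $x$.
\end{defn}

If $V$ is formed with $E_i=\cE_{i,x}$, then $V_g^{\vee}\otimes\bL_x$ is a direct
summand of $V$, and we view $c_x$ as an element of $H^1(\Q,V)$. The fibre of $\bE_g$
at $x$ is a subquotient of the cohomology with compact supports of $W-W_x$. Hence
$c_x$ is unramified almost everywhere and lies in $H^1_g$ at $p$.

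\subsection{Some lemmas}
\label{sec:lemmas}

We need two local statements. The first says that certain classes on a punctured
disc cannot vanish along a sequence tending to the centre unless they vanish near
the centre.

\begin{lemma}
\label{lem:disc}
Let $K$ be a complete discretely valued field of characteristic zero with residue
field $\overline{\mathbb F}_p$, and put $A=\cO_K[[z]][1/pz]$. Let $X$ be a
representation of $G_K$ in an exact sequence
$$
0\to\Q_p(1)^a\to X\to\Q_p(-2)^b\to0,
$$
and let $\xi\in H^1(A,X)$. Suppose that $\xi$ specializes to zero at a sequence of
nonzero points $z_m$ of the maximal ideal of $\cO_K$, with $z_m\to0$. Then the
pullback of $\xi$ under the substitution $z\mapsto pz$ is zero.
\end{lemma}

Here $H^1(A,\,\cdot\,)$ is the continuous cohomology of the fundamental group of
${\rm Spec}(A)$.

\begin{proof}
Let $\bar A=A\otimes_K\overline K$. It is the union of the rings
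$\cO_{K'}[[z]][1/pz]$ for $K'/K$ finite. These are factorial, so Kummer theory gives
$$
H^1(\bar A,\Z_p(1))=\varprojlim_n\bar A^{\times}/(\bar A^{\times})^{p^n}.
$$
Every unit of $\bar A$ is the product of a constant, a power of $z$, and an element
of $1+z\cO_{K'}[[z]]$ for some $K'$. Let $C$ be the completion of $\overline K$. The
map $u\mapsto zu'/u$ induces a $G_K$-equivariant homomorphism
$$
\delta:H^1(\bar A,\Z_p(1))\to\cO_C[[z]].
$$

We first show that every $\gamma\in H^1(A,\Z_p(-2))$ becomes zero over $\bar A$
after the substitution. Its restriction $\bar\gamma$ to $\bar A$ is a
$G_K$-invariant element of $H^1(\bar A,\Z_p(1))(-3)$. By Tate's theorem \cite{tate}
we have $C(-3)^{G_K}=0$, so $\delta(\bar\gamma)=0$. Choose a basis of $\Z_p(-3)$.
Then $\bar\gamma$ is represented modulo $p^n$ by a unit $z^ev$, with
$v\in1+z\cO_{K'}[[z]]$, such that
$$
e+zv'/v\equiv0\pmod{p^n}.
$$
Thus $p^n$ divides $e$, and $\log v=\sum_{j\geq1}c_jz^j/j$ with every $c_j$
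divisible by $p^n$. Since $p^j/j\in p\Z_p$, we get
$$
\log v(pz)\in p^{n+1}z\cO_{K'}[[z]].
$$
The series $\exp(p^{-n}\log v(pz))$ is then a $p^n$-th root of $v(pz)$ in
$\cO_{K'}[[z]]$. This holds for all $n$, which proves the assertion.

Now make the substitution, and retain the names $\xi$ and $z_m$, discarding finitely
many of the points. The image of $\xi$ in $H^1(A,\Q_p(-2)^b)$ is zero over $\bar A$,
so it is inflated from $G_K$. As it vanishes at a $K$-point, it is zero. Hence $\xi$
comes from a class $\xi^+\in H^1(A,\Q_p(1)^a)$. Because $H^0(K,\Q_p(-2))=0$, the
class $\xi^+$ also vanishes at every $z_m$.

Let $\varpi$ be a uniformizer of $K$, and let $\mathfrak m$ be the maximal ideal of
$\cO_K[[z]]$. The group $\overline{\mathbb F}_p^{\times}$ is $p$-divisible and
$1+\mathfrak m$ is $p$-adically complete, so
$$
H^1(A,\Z_p(1))=\varpi^{\Z_p}\times z^{\Z_p}\times(1+\mathfrak m).
$$
After multiplication by a power of $p$, a component of $\xi^+$ has the form
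$\varpi^{r}z^{s}w$, and its value at each $z_m$ is torsion. Taking valuations gives
$r+s\,{\rm ord}_K(z_m)=0$ for all $m$, whence $r=s=0$. So each $w(z_m)$ is a root of
unity of $p$-power order in $K$. These roots of unity form a finite group, say of
order $t$. The power series $w^t-1$ has zeros accumulating at the origin, and so it
is zero. Thus $w$ is torsion and $\xi^+=0$.
\end{proof}

The second statement is that (\ref{eqn:extension}) varies, even after passing to a
quotient of rank one over a small disc.

\begin{lemma}
\label{lem:variation}
Let $K/\Q_p$ be finite, and let $B$ be a closed rigid analytic disc over $K$ with a
nonconstant map to $U_K$. Let $\bL|_B\to\bM$ be a surjection onto an unramified
twist of $F(-2)$, and let
$$
0\to\bM\to\bE_{\bM}\to V_g\to0
$$
be the pushout of (\ref{eqn:extension}). Then the geometric monodromy of
$\bE_{\bM}$ on $B$ is nontrivial.
\end{lemma}

\begin{proof}
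We use $p$-adic Hodge theory in families. To a de Rham local system on a smooth
rigid variety over $K$, the functor $D_{\dR}$ attaches a filtered vector bundle with
a connection satisfying Griffiths transversality. Subquotients of de Rham local
systems are de Rham. On such local systems the functors $D_{\dR}$ and
$\gr^iD_{\dR}$ are exact and commute with pullback. (See \cite[\S7]{scholze} and
\cite[Theorem 3.9]{liu-zhu}.) Applied to the cohomology of a smooth proper family,
$D_{\dR}$ gives de Rham cohomology with its Hodge filtration and Gauss--Manin
connection \cite[Theorem 8.8]{scholze}. This comparison is induced by a map of
complexes which is natural in the family, so it passes to the cone of a restriction
map. Thus $D_{\dR}(\bE)$ is the bundle with fibres $H^3_{\dR}(W,W_x)\otimes F$.

For a de Rham local system, let
$$
\theta:\gr^3D_{\dR}\to\gr^2D_{\dR}\otimes\Omega^1
$$
be the map induced by the connection. We compute it for $\bE$, omitting the
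coefficients $F$. We have ${\rm Fil}^3H^3_{\dR}(W,W_x)=H^0(W,\Omega^3)$. Given
$\omega$ in this space and a local coordinate $t$ on $U$, write
$\omega=dt\wedge\eta$ on $W_U$, where $\eta$ is a local section of the line bundle
$h_*\Omega^2_{W_U/U}$. Then
\begin{equation}
\label{eqn:gauss-manin}
\nabla\omega=\pm\,\partial[\eta]\otimes dt,
\end{equation}
where $\partial:H^2_{\dR}(W_x)\to H^3_{\dR}(W,W_x)$ is the coboundary. Indeed, this
identity is algebraic and may be checked over $\C$. There it says that
$$
\frac{d}{dt}\int_{\Gamma_t}\omega=\pm\int_{\partial\Gamma_t}\eta
$$
for a continuous family of three-chains $\Gamma_t$ with boundary in $W_t$, and this
follows from Stokes' theorem.

Now $\gr^2D_{\dR}(V_g)=0$ and $\gr^3D_{\dR}(\bL)=0$. Therefore
$$
\gr^3D_{\dR}(\bE_g)=\gr^3D_{\dR}(V_g)\otimes\cO_U,\qquad
\gr^2D_{\dR}(\bE_g)=\gr^2D_{\dR}(\bL)=h_*\Omega^2_{W_U/U}.
$$
The space $\gr^3D_{\dR}(V_g)$ is a nonzero subspace of $H^0(W,\Omega^3)$. By
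(\ref{eqn:gauss-manin}), the map $\theta$ for $\bE_g$ is, up to sign, the
restriction of three-forms from $W$ to $W_U$. So it is nonzero, and it stays nonzero
after the nonconstant pullback to $B$. The surjection $\bE_g|_B\to\bE_{\bM}$ is an
isomorphism on $\gr^3$ and on $\gr^2$, since the ranks agree. Hence $\theta\neq0$
for $\bE_{\bM}$.

If $\bE_{\bM}$ had trivial geometric monodromy, it would be the pullback of a
representation of $G_K$. Its filtration would then be horizontal and $\theta$ would
vanish, which is a contradiction.
\end{proof}

\subsection{Behaviour under specialization}
\label{sec:specialization}

We come to the general vanishing theorem.

\begin{thm}
\label{thm:main}
Let $U$, $\cE_1$, $\cE_2$ and $W$ be as in \S\ref{sec:classes}. Let $g$ be a
primitive form of weight four and trivial character, ordinary at a prime $p\geq5$
not dividing its level, and suppose that $V_g$ embeds in $H^3(W_{\Qb},F)$. Consider
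the points $x\in U(\Q)$ such that
\begin{enumerate}
\item $\cE_{1,x}$ and $\cE_{2,x}$ are ordinary at $p$, and
\item at most one local root number of $\cE_{1,x}\times\cE_{2,x}\times g$ is $-1$.
\end{enumerate}
For all but finitely many of them we have
$$
L(3,\cE_{1,x}\times\cE_{2,x}\times g)=0.
$$
Condition {\rm (2)} holds for every $x$ if the level of $g$ is a prime power.
\end{thm}

\begin{proof}
The last assertion follows from Theorem~\ref{thm:prasad}. Suppose that there is an
infinite set $\Sigma$ of points satisfying (1) and (2) at which the central value is
nonzero. For $x\in\Sigma$ the global root number is $+1$, so by (2) all the local
root numbers are $+1$. Proposition~\ref{prop:duality} then applies to $c_x$, and
gives
\begin{equation}
\label{eqn:split}
c_x\longmapsto0\quad\mbox{in}\quad
H^1(\Q_p,V_g^{\vee}\otimes V_1^-\otimes V_2^-)\qquad(x\in\Sigma).
\end{equation}

We now choose a disc. Let $U'\to U_{\Q_p}$ be the finite \'etale cover which
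classifies full level three structures on both $\cE_1$ and $\cE_2$, and let $Y$ be
its smooth compactification. The field $\Q_p$ has finitely many extensions of each
degree. So there is a finite extension $K/\Q_p$ such that every point of $\Sigma$
lifts to $U'(K)$. Since $Y(K)$ is compact, some sequence of distinct lifts $y_m$
converges to a point $y\in Y(K)$, and we may assume $y_m\neq y$.

The two families define maps $u_1,u_2$ from $Y_K$ to the modular curve $X(3)$. This
curve has a smooth proper model over $\cO_K$, carrying a universal generalized
elliptic curve \cite{deligne-rapoport}. For large $m$ the points $u_i(y_m)$ and
$u_i(y)$ have the same reduction. By (1) this reduction is an ordinary point or a
cusp. Choose a local parameter $z$ at $y$, and put $A=\cO_K[[z]][1/pz]$. After
dividing $z$ by a large power of $p$, expansion in $z$ defines a morphism
${\rm Spec}(A)\to U'_K$ whose composite with each $u_i$ extends to a morphism from
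${\rm Spec}(\cO_K[[z]])$ to the model of $X(3)$. For large $m$ the point $y_m$
corresponds to a nonzero value $z_m$ of $z$, and $z_m\to0$.

It follows that the pullback of $\cE_i$ to $A$ extends to a semi-abelian scheme over
$\cO_K[[z]]$ whose formal group has height one. The $p$-divisible group of this
formal group is of multiplicative type. Dualizing the inclusion of its Tate module,
we obtain over $A$ a quotient $\bV_i\to\bV_i^-$ which is an unramified twist of
$F(-1)$. At $z_m$ it specializes to the quotient $V_i^-$ of (\ref{eqn:lines}). Put
$\bM=\bV_1^-\otimes\bV_2^-$. The map $\bL\to\bM$ is surjective. This is clear unless
we are in the situation of (\ref{eqn:summand}), and there $\chi$ maps to zero,
because $\chi^2\simeq F(-2)$ while $\bM^{\otimes2}$ is an unramified twist of
$F(-4)$.

Let $\bE_{\bM}$ be the pushout of (\ref{eqn:extension}) along $\bL\to\bM$. By
(\ref{eqn:split}) it splits at each $z_m$. Let $\breve K$ be the completion of the
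maximal unramified extension of $K$. By (\ref{eqn:lines}) there is an exact sequence
of representations of $G_{\breve K}$
$$
0\to F(1)\to V_g^{\vee}\otimes\bM\to F(-2)\to0.
$$
So Lemma~\ref{lem:disc} applies to the class of $\bE_{\bM}$ over $\breve K$. It
shows that $\bE_{\bM}\simeq\bM\oplus V_g$ over $\cO_{\breve K}[[z/p]][1/pz]$. In
particular $\bE_{\bM}$ has trivial geometric monodromy on the closed disc
$|z-p^2|\leq|p|^3$. This contradicts Lemma~\ref{lem:variation}.
\end{proof}

\section{Symmetric square $L$-functions}
\label{sec:sym2}

\subsection{Curves with a rational torsion point}
\label{sec:torsion}

For $N\in\{5,7,8,9\}$ the space $S_4(\Gamma_0(N))$ is one dimensional, and there are
no cusp forms of weight four for $\Gamma_0(d)$ with $d\leq4$. So its normalized
generator $g_N$ is primitive. The following table gives $g_N$, together with a prime
$p\geq5$ such that $p\nmid N$, $p\nmid a_p(g_N)$ and $N\nmid p+1$.
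$$
\begin{array}{c|c|c|c}
N & g_N & p & a_p(g_N)\\ \hline
5 & \eta(z)^4\eta(5z)^4 & 7 & 6\\
7 & \eta(z)^3\eta(7z)^3\sum_{a,b\in\Z}q^{a^2+ab+2b^2} & 5 & 16\\
8 & \eta(2z)^4\eta(4z)^4 & 5 & -2\\
9 & \eta(3z)^8 & 7 & 20
\end{array}
$$
For any elliptic curve $E/\Q$ there is a factorization
\begin{equation}
\label{eqn:factorization}
L(s,E\times E\times g_N)=L(s,\Sym^2E\times g_N)\,L(s-1,g_N),
\end{equation}
and a corresponding factorization of root numbers. By the Gelbart--Jacquet lifting
\cite{gelbart-jacquet}, the first factor on the right is a Rankin--Selberg
$L$-function for ${\rm GL}_3\times{\rm GL}_2$. To isolate it we need the following.

\begin{lemma}
\label{lem:nonvanishing}
We have $L(2,g_N)\neq0$. In particular the root number of $g_N$ is $+1$.
\end{lemma}

\begin{proof}
For $y\geq1/3$ we have $q=e^{-2\pi y}<1/8$. By Deligne's bound,
$$
|q^{-1}g_N(iy)-1|\leq\sum_{n\geq2}d(n)\,n^{3/2}\,8^{1-n}<0.93,
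$$
where $d(n)$ is the number of divisors of $n$. So $g_N(iy)>0$ for $y\geq1/\sqrt N$.
As $g_N$ is an eigenvector of the Fricke involution, $g_N(iy)$ has no zero for
$y\leq1/\sqrt N$ either. It is therefore positive for all $y>0$, and
$$
L(2,g_N)=(2\pi)^2\int_0^\infty g_N(iy)\,y\,dy>0.\qedhere
$$
\end{proof}

\begin{thm}
\label{thm:torsion}
Let $N\in\{5,7,8,9\}$. For all but finitely many elliptic curves $E/\Q$ with a
rational point of order $N$, we have $L(3,\Sym^2E\times g_N)=0$.
\end{thm}

\begin{proof}
Take $U=Y_1(N)$, let $\cE_1=\cE_2$ be the universal curve, and let $p$ be the prime
in the table. By Deligne's construction \cite{deligne-bourbaki}, $V_{g_N}$ is a
direct summand of the weight three part of $H^1(U_{\Qb},\Sym^2\bV_1)$, and this
cohomology group is a direct summand of $H^3(W_{U,\Qb},F)$. The weight three part of
the latter is the image of $H^3(W_{\Qb},F)$. So $V_{g_N}$ is a quotient of
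$H^3(W_{\Qb},F)$. By Poincar\'e duality it is also a subrepresentation.

Let $E$ have a rational point of order $N$. If $E$ had additive reduction at $p$,
the prime-to-$p$ torsion of $E(\Q_p)$ would have order at most four. If it had good
supersingular reduction, then $N$ would divide $\#E({\mathbb F}_p)=p+1$. Both are
impossible, so $E$ is ordinary at $p$. As $N$ is a prime power, every point of
$U(\Q)$ satisfies both conditions of Theorem~\ref{thm:main}. We conclude by
(\ref{eqn:factorization}) and Lemma~\ref{lem:nonvanishing}.
\end{proof}

\subsection{Points of order seven}
\label{sec:seven}

If $E$ has good reduction at the prime dividing $N$, then by
Theorem~\ref{thm:prasad} and Lemma~\ref{lem:nonvanishing} the root number of
$L(s,\Sym^2E\times g_N)$ is $+1$. For $N=7$ no hypothesis on the reduction is
needed.

\begin{thm}
\label{thm:seven}
For every elliptic curve $E/\Q$ with a rational point of order $7$, the root number
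of $L(s,\Sym^2E\times g_7)$ is $+1$. For all but finitely many such curves this
$L$-function vanishes to order at least two at $s=3$.
\end{thm}

\begin{proof}
The second assertion follows from the first and Theorem~\ref{thm:torsion}, since the
order of vanishing is then even. For the first, it is enough to show that
$\varepsilon_7=+1$ for $E\times E\times g_7$. Let $\pi_E$ and $\pi_g$ be the local
components at $7$.

The representation $\pi_g$ is the twist of the Steinberg representation by an
unramified character $\mu$ with $\mu^2=1$. The root number of $g_7$ is $-\mu(7)$, so
$\mu\neq1$ by Lemma~\ref{lem:nonvanishing}. Suppose that $E$ has potentially
multiplicative reduction at $7$. Then $\pi_E$ is the twist of the Steinberg
representation by a character $\nu$ with $\nu^2=1$. The tensor product of the three
Jacquet--Langlands transfers is the character $\nu^2\mu=\mu$ composed with the
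reduced norm. This is nontrivial, so $\varepsilon_7=+1$ by
Theorem~\ref{thm:prasad}.

Now suppose that $E$ has potentially good reduction at $7$. By \cite{kubert}, it has
an equation
$$
y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2,\qquad t\in\Q,
$$
with invariants
\begin{eqnarray*}
\Delta &=& t^7(t-1)^7(t^3-8t^2+5t+1),\\
c_4 &=& (t^2-t+1)(t^6-11t^5+30t^4-15t^3-10t^2+5t+1).
\end{eqnarray*}
Since $j=c_4^3/\Delta$ is integral at $7$, the parameter $t$ lies in $\Z_7$ and is
not congruent to $0$ or $1$. Putting $u=t+2$, we have
$$
t^3-8t^2+5t+1=u^3-14u^2+49u-49.
$$
So ${\rm ord}_7(\Delta)$ is $0$ or $2$. Inertia therefore acts on the $\ell$-adic
Tate module of $E$, for $\ell\neq7$, through a cyclic group of order dividing $6$.
Frobenius acts on this group by the seventh power, hence trivially. Thus the image
of the Weil group is abelian and $\pi_E$ is a principal series representation. Again
$\varepsilon_7=+1$ by Theorem~\ref{thm:prasad}.
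\end{proof}

\begin{rem}
\label{rem:generic}
{\rm For a non-isotrivial elliptic surface, the Tate conjecture identifies the
generic rank with the dimension of the first cohomology of the base, over $\Q$, with
coefficients in the rational Tate module. By the {\it generic rank} of our family we
mean the corresponding number, the dimension of
$$
H^1(U,V_{g_7}^{\vee}\otimes\bL)=\Hom_{G_\Q}(V_{g_7},H^1(U_{\Qb},\bL)),
\qquad \bL=\Sym^2\bV_1.
$$
It is one, by the Eichler--Shimura isomorphism and multiplicity one for primitive
forms. It does not change when $U=Y_1(7)$ is replaced by a dense open subset, since
the additional cohomology has weight four. So the analytic rank exceeds the generic
rank for all but finitely many members of the family.}
\end{rem}

\subsection{Relations among Fourier coefficients}
\label{sec:fourier}

Through Theorem~\ref{thm:hk}, the vanishing of a central value yields a finite
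identity.

\begin{cor}
\label{cor:fourier}
Let $N\in\{5,7,8,9\}$. Consider the elliptic curves $E/\Q$ with a rational point of
order $N$ whose conductor $M$ is prime to $N$, and write $L(s,E)=\sum a_nn^{-s}$.
All but finitely many of them satisfy
\begin{equation}
\label{eqn:fourier}
\sum_{d\mid M}\frac1d\sum_{0<m<d/N}a_m\,a_{d-Nm}=0.
\end{equation}
\end{cor}

\begin{proof}
As in the proof of Theorem~\ref{thm:torsion}, $E$ has no additive reduction at
primes not dividing $N$, so $M$ is squarefree. Let $f=\sum a_nq^n$, and put
$\phi(z)=f(z)f(Nz)\in S_4(\Gamma_0(MN))$. For a prime $\ell\mid M$, the forms $f(z)$
and $f(Nz)$ have the same eigenvalue $\pm1$ under the Atkin--Lehner involution
$w_\ell$. Hence $\phi|w_\ell=\phi$. In weight four, the trace which removes $\ell$
from the level is
$$
\psi\longmapsto\psi+\ell^{-1}\,\psi|w_\ell|U_\ell,
\qquad\Big(\sum b_nq^n\Big)\Big|U_\ell=\sum b_{\ell n}q^n.
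$$
The operators at different primes commute, so the trace of $\phi$ to $\Gamma_0(N)$
is $\sum_{d\mid M}d^{-1}\phi|U_d$. Its first Fourier coefficient is the left hand
side of (\ref{eqn:fourier}). With finitely many exceptions, $\phi$ is orthogonal to
$g_N$, by Theorems~\ref{thm:torsion} and \ref{thm:hk}. Its trace is then a multiple
of $g_N$ which is orthogonal to $g_N$, and so it is zero.
\end{proof}

\begin{exam}
{\rm There is a curve of conductor $11$ with a point of order $5$. Its form is
$q-2q^2-q^3+2q^4+q^5+2q^6+\cdots$, and the sum in (\ref{eqn:fourier}) is
$$
\frac{a_1a_6+a_2a_1}{11}=\frac{2-2}{11}=0.
$$
There is a curve of conductor $26$ with a point of order $7$. It has $a_2=1$,
$a_3=-3$, $a_5=-1$, $a_6=a_{12}=-3$ and $a_{19}=6$, and the sum is
$$
\frac{a_1a_6}{13}+\frac{a_1a_{19}+a_2a_{12}+a_3a_5}{26}=-\frac3{13}+\frac6{26}=0.
$$
The relation is not a formal property of primitive forms. For the curve of conductor
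$11$ and $N=7$, the sum is $a_4/11\neq0$.}
\end{exam}

\section{Remarks on higher symmetric power $L$-functions}
\label{sec:higher}

\subsection{The expected statement}

Definition~\ref{defn:class} has an analogue in every weight. If $g$ is a cuspidal
eigenform of weight $k+2$ on a modular curve, then a rational point of that curve,
corresponding to an elliptic curve $E$, gives a class in
$H^1(\Q,V_g^{\vee}\otimes\Sym^kH^1(E_{\Qb}))$. When this class is nonzero, the
Bloch--Kato conjecture predicts that $L(s,\Sym^kE\times g)$ vanishes at its centre
$s=k+1$. Every elliptic curve gives a point of the modular curve of level one, so
one is led to ask the following.

\begin{quest}
Let $\Delta_{12}$ be Ramanujan's cusp form of weight twelve. Is
$$
L(11,\Sym^{10}E\times\Delta_{12})=0
$$
for every elliptic curve $E/\Q$ without complex multiplication?
\end{quest}

\subsection{What is missing}

We end by listing the points at which the method stops.

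\begin{enumerate}
\item {\it A reciprocity law.} The proof of Proposition~\ref{prop:duality} needs a
global class which satisfies a Lagrangian condition adjacent to that of Bloch and
Kato, and which detects the central value. For $k=2$ it comes from the inclusion of
the symmetric square in a tensor square. We have no such class for $k=10$, and the
question above is left open here.

\item {\it The exceptional curves.} The finite set in Theorem~\ref{thm:torsion} is
obtained by a compactness argument, and we have not determined it. We know of no
curve which belongs to it.

\item {\it A second cycle.} By Theorem~\ref{thm:seven}, the Beilinson--Bloch
conjecture predicts two independent algebraic cycles for the motive of
$\Sym^2E\times g_7$, for all but finitely many $E$ with a point of order seven. The
family itself accounts for only one class, by Remark~\ref{rem:generic}. We do not
know how to construct another.
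\end{enumerate}

\end{document}
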